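\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\cO{\mathcal O}
\def\Pu{\mathbb P^1}

\begin{document}

\title[Transversely affine foliations: a short proof]
{A short proof of the structure theorem for transversely affine foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cousin and Pereira on singular transversely affine foliations on projective manifolds with vanishing first Betti number. One local computation and Serre's theorems on coherent cohomology replace the analysis of the monodromy. Regular and irregular structures are treated together.
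\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

This note concerns the singular transversely affine foliations of \cite{Sca}. On a projective manifold, these are the codimension one foliations defined by a rational $1$-form $\omega$ such that $d\omega=\omega\wedge\eta$ for some closed rational $1$-form $\eta$. By the work of Singer \cite{Sin}, they are the foliations having a Liouvillian first integral.

Our goal is a direct proof of the following result of Cousin and Pereira \cite[Theorem A]{CP}.

\begin{THM}\label{THM:A}
Every singular transversely affine foliation $\F$ of codimension one on a projective manifold $X$ with $h^1(X,\C)=0$ has one of the following properties.
\begin{enumerate}
\item For some generically finite Galois morphism $p:Y\to X$, the foliation $p^*\F$ is defined by a closed rational $1$-form.
\item $\F=p^*\mathcal R$, where $p:X\dashrightarrow S$ is a rational map to a surface and $\mathcal R$ is a transversely affine Riccati foliation on $S$.
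\end{enumerate}
\end{THM}

The proof gives a cyclic Galois group in (1), and a dominant map to $S=\Pu\times\Pu$ in (2).

The original proof has three cases, according to whether the monodromy is Zariski dense, virtually additive or multiplicative. It uses the structure of cohomology jumping loci \cite{Ara,ACM}, the regularity of Picard--Fuchs equations \cite{Del}, the classification of transversely affine saddle-nodes \cite{BT}, and extension theorems from neighborhoods of ample divisors. Loray, Pereira and Touzet \cite{LPT} later removed the hypothesis $h^1(X,\C)=0$, as part of their classification of transversely projective foliations. They rely on the same results about affine representations and add a semi-local study of irregular poles. We do not reprove their more general theorem.

The work closest to ours is that of Combot \cite{Com}, on $\mathbb P^n$ and over number fields. He writes $\exp\int\eta$ as $e^{g}\prod u_j^{c_j}$, selects one of the functions $g,u_j$, and studies the periods of $(\exp\int\eta)\,\omega$ on its fibers. When $g$ is constant and there are several independent irrational exponents, his proof that the periods vanish depends on Schanuel's conjecture. We take from \cite{Com} the choice of this function and the plan of integrating along its fibers. For the function $g$, that plan already appears in \cite[Section 5.2]{CP}.

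What changes here is the method of integration, which involves neither periods nor monodromy. For a suitable function $t$, the equation $dh+h\eta=\omega$ has a \emph{unique} local solution modulo each power of $t$. Being unique, these solutions glue along the fiber $t=0$. Serre's theorems then give rational functions $h$ and $a$ with
\[
\omega=dh+h\eta+a\,dt,
\]
and the Riccati equation can be read off this identity. The local statement (Lemma~\ref{L:local}) is a low degree version of known acyclicity results for logarithmic complexes: see \cite[\S 2]{EV} for non-integral residues and \cite[\S 1]{Yu} for exponential twists. We prove it in full. The external inputs are standard: resolution of singularities, Bertini's theorem, Serre's finiteness and vanishing theorems, and basic facts about divisors and meromorphic functions on projective manifolds.

The same identity gives Combot's decomposition, over $\C$, without Schanuel's conjecture.

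\begin{COR}\label{COR:B}
Let $X$ be a projective manifold with $h^1(X,\C)=0$. Let $H$ be a multivalued function, transcendental over $\C(X)$, with $dH/H$ rational. If $\omega$ is a rational $1$-form and $H\omega$ is closed, then
\[
H\omega=d(Hh)+G(F)\,dF,
\]
where $h,F\in\C(X)$ and $G$ is either zero or a function of one variable with $G'/G$ rational.
\end{COR}

It also gives the version of Theorem \ref{THM:A} for connections, \cite[Theorem C]{CP}.

\begin{THM}\label{THM:C}
Let $\mathcal D$ be a reducible flat meromorphic $\mathfrak{sl}(2)$-connection over a projective manifold $X$ with $h^1(X,\C)=0$. For some generically finite Galois morphism $p:Y\to X$, the connection $p^*\mathcal D$ is birationally gauge equivalent to
\begin{enumerate}
\item a connection with diagonal or strictly upper triangular matrix; or
\item the pull-back of a meromorphic connection on a curve, and in this case $\deg p\le2$.
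\end{enumerate}
\end{THM}

\tableofcontents

\section{Transversely affine foliations}

\subsection{Definition}
Let $\F$ be a codimension one foliation on a projective manifold $X$. A \textbf{singular transverse affine structure} for $\F$ is a flat meromorphic connection on the normal bundle of $\F$ which annihilates the twisted $1$-form defining $\F$. In a rational trivialization of the normal bundle, this amounts to a rational $1$-form $\omega\neq0$ defining $\F$ and a rational $1$-form $\eta$ with
\[
d\eta=0\qquad\text{and}\qquad d\omega=\omega\wedge\eta .
\]
We write $\nabla=d+\eta\wedge{}$ for the corresponding operator on rational functions and forms. The two equations say that $\nabla\circ\nabla=0$ and $\nabla\omega=0$.

\begin{example}[Riccati foliations]\label{E:riccati}
Let $t,b$ be rational functions on a smooth projective curve $C$, with $t$ non-constant, and let $z$ be the affine coordinate of $\Pu$. The form
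\[
\theta=dz+(1+bz)\,dt
\]
defines a foliation on $C\times\Pu$ transverse to the general fiber of $C\times\Pu\to C$, that is, a Riccati foliation. It is transversely affine, because $b\,dt$ is closed and $d\theta=\theta\wedge b\,dt$.
\end{example}

\subsection{The connection form}
The hypothesis on $h^1(X,\C)$ serves to put $\eta$ in normal form. Formula \eqref{E:darboux} below is classical; compare \cite{Chr} and \cite[Section 2.3]{CP}.

\begin{lemma}\label{L:normal}
Let $\eta$ be a closed rational $1$-form on a projective manifold $X$ with $h^1(X,\C)=0$. Then either $\eta=\frac1m\frac{du}{u}$ for some integer $m\ge1$ and some $u\in\C(X)^*$, or
\begin{equation}\label{E:normal}
\eta=\lambda\frac{dt}{t}+\sum_j c_j\frac{du_j}{u_j},
\qquad\text{with}\quad \lambda=\frac1t\quad\text{or}\quad \lambda\in\C\setminus\Big(\Q+\sum_j\Q c_j\Big).
\end{equation}
Here the sum is finite, $c_j\in\C$, $u_j\in\C(X)^*$, and $t\in\C(X)$ is non-constant.
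\end{lemma}

\begin{proof}
Let $D_1,\dots,D_s$ be the irreducible components of the polar set of $\eta$, and let $U$ be the complement of their union. Residues and cycle classes give the Gysin exact sequence
\[
0=H^1(X,\Q)\longrightarrow H^1(U,\Q)\longrightarrow\bigoplus_i\Q D_i\longrightarrow H^2(X,\Q).
\]
By the Hodge decomposition $H^1(X,\cO_X)=0$, so $\Pic X$ injects into $H^2(X,\Z)$. The kernel of the last arrow is therefore spanned by the divisors of the invertible regular functions $u$ on $U$. Hence the forms $du/u$ span $H^1(U,\C)$, and
\begin{equation}\label{E:darboux}
\eta=dg+\sum_j c_j\frac{du_j}{u_j}
\end{equation}
with $g$ holomorphic on $U$. Near a smooth point of $\bigcup D_i$, with local equation $x_1=0$, the Laurent series of $g$ in $x_1$ has finitely many negative terms, since this is true of $\partial g/\partial x_1$. Thus $g$ is meromorphic outside a subset of codimension two. It is then rational, by the theorems of Levi and Chow.

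If $g$ is not constant, put $t=-1/g$. Then $dg=\frac1t\frac{dt}{t}$, and we have \eqref{E:normal}.

If $g$ is constant, choose a basis $\lambda_0=1,\lambda_1,\dots,\lambda_r$ of the $\Q$-vector space $\Q+\sum\Q c_j$, and an integer $m\ge1$ such that every $mc_j$ lies in $\sum\Z\lambda_i$. Collecting terms, we get
\[
\eta=\sum_{i=0}^r\frac{\lambda_i}{m}\frac{dw_i}{w_i},
\]
where the $w_i$ are Laurent monomials in the $u_j$. If $w_i$ is constant for all $i\ge1$, then $\eta=\frac1m\frac{dw_0}{w_0}$. If $w_i$ is non-constant for some $i\ge1$, we have \eqref{E:normal} with $t=w_i$ and $\lambda=\lambda_i/m$.
\end{proof}

\section{Integration along the fibers}

Everything will be deduced from the next statement, in which the topology of $X$ plays no role.

\begin{thm}\label{T:key}
Let $X$ be a projective manifold, let $\eta$ and $t$ be as in \eqref{E:normal}, and let $\omega$ be a rational $1$-form with $\nabla\omega=0$. Then there are $h,a\in\C(X)$ such that
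\[
\omega=\nabla h+a\,dt .
\]
Moreover, if $a\ne0$ then $\eta+\frac{da}{a}=b\,dt$, where $b\in\C(X)$ is algebraic over $\C(t)$.
\end{thm}

\subsection{Choice of a model}
The statement depends only on the field $\C(X)$. By resolution of singularities \cite{Hir}, we may assume that $t:X\to\Pu$ is a morphism, and that a simple normal crossing divisor $D$ contains the poles of $\omega$ and the zeros and poles of $t$ and of the $u_j$. We add to $D$ a general hyperplane section $L$. By Bertini's theorem, $D$ still has simple normal crossings.

Let $E$ be the divisor of zeros of $t$, and let $I$ be the divisor of poles of $\lambda$. Thus $I=E$ if $\lambda=1/t$, and $I=0$ if $\lambda$ is constant. For a divisor $A$ supported on $D$, not necessarily effective, put
\[
\cO(A)=\cO_X(A),\qquad \Omega(A)=\Omega^1_X(\log D)\otimes\cO_X(A).
\]
We regard these as Zariski sheaves of rational functions and of rational $1$-forms. The differential $d$ maps $\cO(A)$ to $\Omega(A)$, and $\eta$ is a global section of $\Omega(I)$. Therefore
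\begin{equation}\label{E:shift}
\nabla\,\cO(A)\subset\Omega(A+I).
\end{equation}

\subsection{Local primitives}

\begin{lemma}\label{L:local}
Let $A$ be a divisor supported on $D$, and let $B$ be an effective divisor supported on $E$. The following assertions hold in the stalks at any point $q\in X$.
\begin{enumerate}
\item[(a)] If $h\in\cO(A)$ and $\nabla h\in\Omega(A+I-B)$, then $h\in\cO(A-B)$.
\item[(b)] If $\alpha\in\Omega(A+I)$ and $\nabla\alpha=0$, then $\alpha-\nabla h\in\Omega(A+I-B)$ for some $h\in\cO(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying the lemma to $(A,B)$ and then to $(A-B,B')$ gives the lemma for $(A,B+B')$. So we may assume that $B=Z$ is an irreducible component of $E$. We may also assume that $q\in Z$, as otherwise both assertions are trivial.

Choose local parameters $x_1,\dots,x_n$ at $q$ with $Z=\{x_1=0\}$ and $D=\{x_1\cdots x_k=0\}$. Put $v_i=x_i\,\partial/\partial x_i$ for $i\le k$, and $v_i=\partial/\partial x_i$ for $i>k$. These vector fields commute, and a $1$-form $\alpha$ lies in $\Omega(A)$ if and only if every $\alpha(v_i)$ lies in $\cO(A)$. Write
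\[
\nabla_ih=(\nabla h)(v_i)=v_i(h)+\eta(v_i)h .
\]

A function $u$ whose divisor is supported on $D$ is a unit times a Laurent monomial in $x_1,\dots,x_k$. Hence $v_1(u)/u$ is regular and congruent to $\ord_Zu$ modulo $x_1$. We apply this to $t$, to the $u_j$ and to a generator of $\cO(A)$, and we note that $v_1(\cO)\subset x_1\cO$. For every $h\in\cO(A)$, this gives
\[
\nabla_1h\equiv(e\lambda+c)\,h \pmod{\cO(A+I-Z)},
\]
where $e=\ord_Zt>0$ and $c=\sum_jc_j\ord_Zu_j-\ord_ZA$.

The factor $e\lambda+c$ generates $\cO(I)$ at $q$. Indeed, if $\lambda$ is constant, it is a non-zero constant by the condition in \eqref{E:normal}. If $\lambda=1/t$, it equals $(e+ct)/t$, and $t(q)=0$. Consequently, for every $A$ supported on $D$,
\begin{equation}\label{E:iso}
\nabla_1:\ \frac{\cO(A)}{\cO(A-Z)}\longrightarrow\frac{\cO(A+I)}{\cO(A+I-Z)}\quad\text{is bijective.}
\end{equation}

Injectivity in \eqref{E:iso} proves (a). For (b), surjectivity provides $h\in\cO(A)$ such that the form $\beta=\alpha-\nabla h\in\Omega(A+I)$ satisfies $\beta(v_1)\in\cO(A+I-Z)$. Evaluating the identity $\nabla\beta=0$ on $(v_1,v_i)$ and using \eqref{E:shift}, we obtain
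\[
\nabla_1\big(\beta(v_i)\big)=\nabla_i\big(\beta(v_1)\big)\in\cO(A+2I-Z).
\]
Injectivity in \eqref{E:iso}, with $A+I$ in place of $A$, shows that $\beta(v_i)\in\cO(A+I-Z)$ for every $i$. Thus $\beta\in\Omega(A+I-Z)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:key}}
The open set $V=t^{-1}(\mathbb A^1)$ is projective over $\C[t]$, and $\cO(L)|_V$ is very ample relative to $\C[t]$. We use Serre's theorem \cite[Theorem III.5.2]{Har} in the following form: \emph{for a coherent sheaf $\mathcal G$ on $V$, the $\C[t]$-module $H^0(V,\mathcal G)$ is finitely generated, and $H^1(V,\mathcal G(\ell L))=0$ for all large $\ell$.}

Choose a divisor $A$ supported on $D$ such that $\omega$ is a section of $\Omega(A+I)$. After adding to $A$ a large multiple of $L$, we have $H^1(V,\cO(A))=0$. The divisor $A$ is fixed from now on.

Let $N\ge1$. By Lemma \ref{L:local}(b), each point of $V$ has a neighborhood carrying a section $h$ of $\cO(A)$ such that $\omega-\nabla h$ is a section of $\Omega(A+I-NE)$. By Lemma \ref{L:local}(a), these local sections agree modulo $\cO(A-NE)$. They therefore define a section of $\cO(A)/\cO(A-NE)$ over $V$. On $V$, the sheaf $\cO(A-NE)=t^N\cO(A)$ is isomorphic to $\cO(A)$, so its first cohomology group vanishes. Hence our section lifts to some $h_N\in H^0(V,\cO(A))$, and by \eqref{E:shift}
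\begin{equation}\label{E:approx}
\omega-\nabla h_N\in t^N\,H^0(V,\Omega(A+I)).
\end{equation}

Since $dt\wedge dt=0$, the map $\Phi(h)=\nabla h\wedge dt$ from rational functions to rational $2$-forms is $\C(t)$-linear. Thus
\[
M=\frac{H^0(V,\Omega(A+I))\wedge dt}{\Phi\big(H^0(V,\cO(A))\big)}
\]
is a finitely generated $\C[t]$-module. By \eqref{E:approx}, the class of $\omega\wedge dt$ in $M$ is divisible by every power of $t$. Its image in the free module $M/M_{\mathrm{tors}}$ must then be zero. In other words, $P(t)\,\omega\wedge dt=\Phi(h_0)$ for some non-zero polynomial $P$ and some $h_0\in\C(X)$. For $h=h_0/P(t)$ we get $(\omega-\nabla h)\wedge dt=0$, that is, $\omega=\nabla h+a\,dt$ with $a\in\C(X)$.

Suppose now that $a\neq0$. Then
\[
0=\nabla\omega=\nabla(a\,dt)=a\Big(\eta+\frac{da}{a}\Big)\wedge dt ,
\]
so $\eta+\frac{da}{a}=b\,dt$ for some $b\in\C(X)$. This form is closed, so $db\wedge dt=0$. Hence $b$ is algebraic over $\C(t)$. \qed

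\section{Proof of Theorem \ref{THM:A}}\label{S:A}

Represent $\F$ and its transverse structure by a pair $(\omega,\eta)$, and apply Lemma~\ref{L:normal} to $\eta$.

Suppose first that $\eta=\frac1m\frac{du}{u}$. Let $\varphi$ be an $m$-th root of $u$. The field $\C(X)(\varphi)$ is a cyclic Galois extension of $\C(X)$. Let $p:Y\to X$ be a resolution of the normalization of $X$ in this field. Then $p^*\eta=d\varphi/\varphi$, so the rational form $\varphi\,p^*\omega$ is closed. It defines $p^*\F$, and (1) holds.

Otherwise $\eta$ has the form \eqref{E:normal}, and Theorem \ref{T:key} gives $\omega=dh+h\eta+a\,dt$. If $a=0$, then $h\neq0$ and $\omega/h=dh/h+\eta$ is closed. So (1) holds with $Y=X$.

If $a\neq0$, put $y=h/a$. Then
\[
\frac{\omega}{a}=dy+y\Big(\eta+\frac{da}{a}\Big)+dt=dy+(1+by)\,dt .
\]
Let $C$ be the smooth projective curve with function field $\C(t,b)\subset\C(X)$, and let $F:X\dashrightarrow C$ be the corresponding dominant map. The equality above says that $\omega/a=p^*\theta$, where
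\[
p=(F,y):X\dashrightarrow C\times\Pu
\]
and $\theta$ is the Riccati form of Example \ref{E:riccati}. If $p$ is dominant, this is (2). If it is not, then $dy\wedge dt=0$, so $\F$ is defined by the closed form $dt$ and (1) holds. Finally, $C\simeq\Pu$, because a non-zero holomorphic $1$-form on $C$ would pull back to one on $X$. \qed

\section{Proof of Corollary \ref{COR:B}}

Put $\eta=dH/H$, so that $\nabla\omega=0$. As $H$ is transcendental, the first alternative of Lemma \ref{L:normal} is excluded. Theorem \ref{T:key} then gives $H\omega=d(Hh)+Ha\,dt$. If $a=0$, take $G=0$. Otherwise, as in Section \ref{S:A}, we have $\C(t,b)=\C(F)$ for some $F\in\C(X)$. Write $t=\tau(F)$ and $b\,dt=\rho(F)\,dF$, with $\tau$ and $\rho$ rational functions of one variable. Since $d(Ha)/(Ha)=b\,dt$, we have $Ha=G_0(F)$ for a solution $G_0$ of $G_0'=\rho\,G_0$. Take $G=G_0\tau'$. \qed

\section{Proof of Theorem \ref{THM:C}}

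In a rational frame of determinant one whose first vector spans an invariant line, $\mathcal D$ has matrix
\[
\begin{bmatrix}\eta/2&\omega\\0&-\eta/2\end{bmatrix}.
\]
Flatness means that $d\eta=0$ and $\nabla\omega=0$. The gauge transformation $\left[\begin{smallmatrix}s&-h/s\\0&1/s\end{smallmatrix}\right]$ replaces $(\omega,\eta)$ by
\[
\Big(\frac{\omega-\nabla h}{s^2},\ \eta+2\frac{ds}{s}\Big).
\]
In each case below $s$ is a root of a rational function, and $Y$ is a resolution of the normalization of $X$ in the cyclic extension $\C(X)(s)$.

If $\eta=\frac1m\frac{du}{u}$, take $h=0$ and $s^{2m}=1/u$. The new matrix is strictly upper triangular. Otherwise, by Lemma \ref{L:normal}, we may take $h$ and $a$ as in Theorem \ref{T:key}. If $a=0$, the choice $s=1$ gives a diagonal matrix. If $a\ne0$, the choice $s^2=a$ gives $\deg p\le 2$ and the pair $(dt,\,b\,dt)$, which is pulled back from the curve with function field $\C(t,b)$. \qed

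\end{document}
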